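\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fh}{\mathfrak h}
\newcommand{\z}{\zeta}
\newcommand{\oz}{\overline{\zeta}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\wt}{\operatorname{wt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A short proof for $q$-regularised multiple zeta values]
{A short proof of the renormalisation theorem for $q$-regularised multiple zeta values}
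\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebrahimi-Fard, Manchon and Singer used a $q$-analogue to construct a one-parameter family of renormalised multiple zeta values at negative integers. Their main theorem says that these values agree with the meromorphic continuation, obey the quasi-shuffle relations and depend rationally on the parameter. We give a short proof of the full theorem. Multilinearity and the reflection $q\mapsto q^{-1}$ take the place of the original coefficient calculations.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The values at non-positive integers of the \emph{Riemann zeta function}, continued from the series $\z(s)=\sum_{m>0}m^{-s}$, are encoded in the classical expansion
\begin{align}\label{eq:h}
 h(x):=\frac{e^x}{1-e^x}=-\frac1x+\sum_{k\geq 0}\z(-k)\frac{x^k}{k!}.
\end{align}
This is the formula $\z(-k)=-B_{k+1}/(k+1)\in\bQ$, with $B_1=\frac12$, written as a generating series. The \emph{multiple zeta function} of depth $n$,
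\begin{align*}
 \z(s_1,\ldots,s_n):=\sum_{m_1>\cdots>m_n>0}m_1^{-s_1}\cdots m_n^{-s_n},
\end{align*}
whose values at integers are the \emph{multiple zeta values} (MZVs), also has a meromorphic continuation. Akiyama, Egami and Tanigawa \cite{AET} determined its singular set $\cS_n\subset\bC^n$. By their results, the only tuples of negative integers outside $\cS_n$ are those of depth one and the pairs $(-a,-b)$ with $a+b$ odd, and for these pairs
\begin{align}\label{eq:AET}
 \z(-a,-b)=-\tfrac12\,\z(-a-b).
\end{align}

To renormalise MZVs is to assign values to the remaining tuples without losing the quasi-shuffle relations. Guo and Zhang \cite{GZ} and Manchon and Paycha \cite{MP} did this by means of the Birkhoff decomposition of Connes and Kreimer \cite{CK}. Ebrahimi-Fard, Manchon and Singer \cite{EMS} applied the same decomposition to a $q$-analogue of MZVs and found a family of solutions $\z_+^{(t)}$ indexed by a half-plane. We refer to \cite{Singer} for a survey, and to \cite{EMSZ,Komiyama} for comparisons between different solutions.

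The only proof known to us of the main theorem on $\z_+^{(t)}$ is the original one \cite[Section~5]{EMS}. It expands each regularised sum as a multiple series in Bernoulli numbers, with multiple binomial sums $C^{k_1,\ldots,k_n}_{m_1,\ldots,m_n}(t)$ as coefficients. The coefficients needed in depths one and two are evaluated for integral $t$ with the operator $x\partial_x$, and the results are extended to complex $t$ as polynomial identities. The counterterm is then computed and inserted.

\smallskip

This note proves the same theorem without any of these steps. It rests on two observations:
\begin{itemize}
 \item A nested sum is multilinear in the functions being summed. So everything we need can be checked on exponentials, for which the sum is a product of values of $h$.
 \item The function $h(x)+\frac12=-\frac12\coth\frac x2$ is odd. This shows both that the counterterm does not contribute in depth two and odd weight, and that what remains is $-\frac12$ times a value of depth one.
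\end{itemize}
The only results we quote are those also quoted in \cite{EMS}: the above facts on the meromorphic continuation, and the Birkhoff decomposition on the quasi-shuffle Hopf algebra, through which $\z_+^{(t)}$ is defined.

The ingredients are old. The geometric summation \eqref{eq:product} is also the first step in \cite{EMS}, and nested sums of exponentials are basic to \cite{GZ}. Lemma~\ref{lem:key}\,(i) is an easy case of the Euler--Maclaurin expansion of $\sum_m f(mz)$, see \cite{Zagier}. Lemma~\ref{lem:key}\,(ii) is a form of Stanley's reciprocity between open and closed cones \cite{Stanley} in dimensions one and two. Inverting the variables in order to lower the depth is familiar from Panzer's proof of the parity theorem \cite{Panzer}. Parity is used in \cite{EMS} as well, where the vanishing of odd Bernoulli numbers selects the coefficients to be evaluated. Our point is that, if the symmetry is applied before expanding, no evaluation is left to do.

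\smallskip

Sections~\ref{sec:q} and~\ref{sec:quasi} recall the $q$-analogue and the quasi-shuffle algebra. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:num}, on which the proof does not depend, works out two values.

\section{$q$-analogues of MZVs}
\label{sec:q}

Write $\bN:=\{1,2,\ldots\}$ and $D:=\{t\in\bC\colon\RE(t)>0\}$, and let $0<q<1$ and $t\in D$. At negative arguments, the modified Schlesinger--Zudilin model of \cite{EMS} is
\begin{align}\label{eq:qMZV}
 \oz_q^{(t)}(-k_1,\ldots,-k_n):=\sum_{m_1>\cdots>m_n>0}x_{m_1}^{k_1}\cdots x_{m_n}^{k_n},
 \qquad x_m:=q^{mt}(1-q^m),
\end{align}
where $k_1,\ldots,k_n\in\bN$. The series converges absolutely because $|x_m|\leq q^{m\RE(t)}$.

\section{The quasi-shuffle product}
\label{sec:quasi}

Let $\fh^-$ be the $\bQ$-vector space with basis the words in the letters $y_{-k}$, $k\in\bN$. The \emph{quasi-shuffle product} $\ast$ has the empty word $\be$ as its unit and is determined by
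\begin{align}\label{eq:stuffle}
 y_{-a}u\ast y_{-b}v=y_{-a}(u\ast y_{-b}v)+y_{-b}(y_{-a}u\ast v)+y_{-a-b}(u\ast v).
\end{align}
With the coproduct $\Delta(w)=\sum_{uv=w}u\otimes v$ one obtains a connected Hopf algebra, graded by $\wt(y_{-k_1}\cdots y_{-k_n}):=k_1+\cdots+k_n$, see \cite{Hoffman}. A \emph{character} is a unital algebra morphism from $(\fh^-,\ast)$ to a commutative algebra. We identify $(-k_1,\ldots,-k_n)$ with the word $y_{-k_1}\cdots y_{-k_n}$, and extend functions of such tuples linearly to $\fh^-$, with $\be\mapsto1$. The following fact and its proof are standard.

\begin{lemma}\label{lem:stuffle}
The map $\oz_q^{(t)}\colon\fh^-\to\bC$ is a character.
\end{lemma}

\begin{proof}
Let $S_N$ be the sum \eqref{eq:qMZV} restricted to $m_1<N$, so that $S_N(y_{-a}u)=\sum_{0<m<N}x_m^aS_m(u)$. Comparing the outermost indices of the two factors, we get
\begin{align*}
 S_N(y_{-a}u)S_N(y_{-b}v)=\sum_{0<m<N}\Bigl(&x_m^aS_m(u)S_m(y_{-b}v)+x_m^bS_m(y_{-a}u)S_m(v)\\
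 &+x_m^{a+b}S_m(u)S_m(v)\Bigr).
\end{align*}
By \eqref{eq:stuffle} and induction on the total length, this equals $S_N(y_{-a}u\ast y_{-b}v)$. Now let $N\to\infty$.
\end{proof}

\section{Renormalisation of MZVs}
\label{sec:main}

Let $\cA:=\bC[z^{-1},z]\!]$ be the algebra of Laurent series. For $F\in\cA$ we denote by $\pi(F)\in z^{-1}\bC[z^{-1}]$ its polar part and by $[z^k]F$ its coefficient of $z^k$. For the Hopf algebra $\fh^-$ and minimal subtraction, the Birkhoff decomposition reads as follows.

\begin{theorem}[\cite{CK}, see also \cite{Manchon}]\label{theo:CK}
Let $\psi\colon\fh^-\to\cA$ be a character. Define linear maps $\psi_\pm$ by $\psi_\pm(\be):=1$ and, for non-empty words $w$, by the recursion
\begin{align}\label{eq:rec}
 \begin{gathered}
 \widetilde\psi(w):=\psi(w)+\sum_{\substack{uv=w\\ u,v\neq\be}}\psi_-(u)\psi(v),\\
 \psi_-(w):=-\pi\bigl(\widetilde\psi(w)\bigr),\qquad
 \psi_+(w):=(\Id-\pi)\bigl(\widetilde\psi(w)\bigr).
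 \end{gathered}
\end{align}
Then $\psi_-$ and $\psi_+$ are characters.
\end{theorem}

Following \cite{EMS}, we set $q=e^z$ with $z<0$ and put, for every word $w$,
\begin{align}\label{eq:psi}
 \psi^{(t)}(w)(z):=(-z)^{-\wt(w)}\,\oz_{e^z}^{(t)}(w).
\end{align}
Lemma~\ref{lem:char} below shows that these functions extend meromorphically and that their Laurent series at $z=0$ define a character. The \emph{renormalised MZVs} are
\begin{align*}
 \z_+^{(t)}(-k_1,\ldots,-k_n):=\psi_+^{(t)}(y_{-k_1}\cdots y_{-k_n})\big|_{z=0}.
\end{align*}

\begin{theorem}[{\cite[Theorem 4.2]{EMS}}]\label{theo:main}
The following statements hold for $t\in D$.
\begin{enumerate}[a)]
 \item If $\bk\in(\bZ_{<0})^n\setminus\cS_n$, then $\z_+^{(t)}(\bk)=\z(\bk)\in\bQ$.
 \item For all $u,v\in\fh^-$ one has $\z_+^{(t)}(u\ast v)=\z_+^{(t)}(u)\,\z_+^{(t)}(v)$.
 \item For every $\bk\in(\bZ_{<0})^n$, the map $t\mapsto\z_+^{(t)}(\bk)$ belongs to the ring $\cR$ of rational functions over $\bQ$ with no pole in $D$.
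\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

Let $\cE$ be the complex span of the functions $e_\lambda(x):=e^{\lambda x}$ with $\lambda\in D$. It is closed under products. For $f_1,\ldots,f_n\in\cE$ and $z<0$ consider the multilinear expression
\begin{align*}
 Z(f_1,\ldots,f_n):=\sum_{m_1>\cdots>m_n>0}f_1(m_1z)\cdots f_n(m_nz).
\end{align*}
For exponentials, summing over the gaps $m_1-m_2,\ldots,m_{n-1}-m_n,m_n\in\bN$ gives a product of absolutely convergent geometric series,
\begin{align}\label{eq:product}
 Z(e_{\lambda_1},\ldots,e_{\lambda_n})=\prod_{j=1}^n h\bigl((\lambda_1+\cdots+\lambda_j)z\bigr).
\end{align}
Hence every $Z(f_1,\ldots,f_n)$ extends to a meromorphic function of $z\in\bC$, which we identify with its Laurent series at $0$. Put
\begin{align*}
 g(x):=e^{(t+1)x}-e^{tx}=x+O(x^2).
\end{align*}
Then $g\in\cE$ and $x_m=-g(mz)$, so \eqref{eq:psi} becomes
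\begin{align}\label{eq:psiZ}
 \psi^{(t)}(y_{-k_1}\cdots y_{-k_n})=z^{-(k_1+\cdots+k_n)}\,Z(g^{k_1},\ldots,g^{k_n}).
\end{align}

\begin{lemma}\label{lem:char}
The map $\psi^{(t)}\colon\fh^-\to\cA$ is a character. As functions of $t$, the Laurent coefficients of each $\psi^{(t)}(w)$ lie in $\cR$.
\end{lemma}

\begin{proof}
For $z<0$ multiplicativity follows from Lemma~\ref{lem:stuffle}, since $\ast$ respects the weight. It passes to the meromorphic extensions by the identity theorem.

Next, $g^k$ is a combination of $e_{kt},e_{kt+1},\ldots,e_{kt+k}$ with integer coefficients independent of $t$. By \eqref{eq:product} and \eqref{eq:psiZ}, $z^{\wt(w)}\psi^{(t)}(w)$ is therefore a fixed polynomial over $\bZ$ in series $h((kt+l)z)$ with integers $k\geq1$, $l\geq0$. By \eqref{eq:h}, the coefficients of such a series are rational multiples of $(kt+l)^j$ with $j\geq-1$, and these lie in $\cR$.
\end{proof}

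\begin{lemma}\label{lem:key}
Let $f,p\in\cE$.
\begin{enumerate}[(i)]
 \item For $k\geq0$ one has $[z^k]Z(f)=\z(-k)\,[x^k]f$.
 \item If $f(0)=0$, then $Z(f)$ is odd in $z$ and $Z(p,f)+\frac12Z(pf)$ is even in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (i) are linear in $f$, and for $f=e_\lambda$ both equal $\z(-k)\lambda^k/k!$ by \eqref{eq:h}. For (ii) consider, with $f$ arbitrary, the linear and the bilinear expression
\begin{align*}
 Z(f)+\tfrac12f(0)\qquad\text{and}\qquad
 Z(p,f)+\tfrac12Z(pf)+\tfrac12f(0)\bigl(Z(p)+\tfrac12p(0)\bigr).
\end{align*}
For $p=e_\lambda$ and $f=e_\mu$, formula \eqref{eq:product} turns them into
\begin{align*}
 h(\mu z)+\tfrac12\qquad\text{and}\qquad
 \bigl(h(\lambda z)+\tfrac12\bigr)\bigl(h((\lambda+\mu)z)+\tfrac12\bigr).
\end{align*}
Since $h+\frac12$ is odd, the first is odd and the second is even. By linearity the same is true for all $f,p\in\cE$, and (ii) is the case $f(0)=0$.
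\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We write $\psi$ for $\psi^{(t)}$.

a) As recalled in the introduction, there are two cases. In depth one, $g^k=x^k+O(x^{k+1})$ and Lemma~\ref{lem:key}\,(i) give
\begin{align}\label{eq:depth1}
 \z_+^{(t)}(-k)=[z^k]Z(g^k)=\z(-k).
\end{align}
In depth two, let $a,b\in\bN$ with $k:=a+b$ odd. By \eqref{eq:rec} and \eqref{eq:psiZ},
\begin{align*}
 \z_+^{(t)}(-a,-b)=[z^k]Z(g^a,g^b)-[z^0]\Bigl(\pi\bigl(\psi(y_{-a})\bigr)\,\psi(y_{-b})\Bigr).
\end{align*}
Since $g(0)=0$, Lemma~\ref{lem:key}\,(ii) shows that $Z(g^a)$ and $Z(g^b)$ are odd. So one of the series $\psi(y_{-a})=z^{-a}Z(g^a)$ and $\psi(y_{-b})=z^{-b}Z(g^b)$ is even and the other is odd. As $\pi$ preserves parity, the product in the last term is odd and has no constant term. By Lemma~\ref{lem:key}\,(ii) again, $Z(g^a,g^b)+\frac12Z(g^k)$ is even, so its coefficient of $z^k$ vanishes. With \eqref{eq:depth1} and \eqref{eq:AET} we conclude that
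\begin{align*}
 \z_+^{(t)}(-a,-b)=-\tfrac12[z^k]Z(g^k)=-\tfrac12\z(-k)=\z(-a,-b).
\end{align*}
In both cases the value is rational.

b) By Lemma~\ref{lem:char} and Theorem~\ref{theo:CK}, the map $\psi_+\colon\fh^-\to\bC[\![z]\!]$ is a character. Hence so is its value at $z=0$.

c) By Lemma~\ref{lem:char}, each $\psi(w)$ is the evaluation at $t$ of an element of $\cR[z^{-1},z]\!]$. The recursion \eqref{eq:rec} uses only ring operations and $\pi$. These preserve $\cR[z^{-1},z]\!]$ and commute with evaluation at any $t\in D$. Thus the constant term of $\psi_+(w)$, as a function of $t$, lies in $\cR$.
\end{proof}

\section{Numerical examples}
\label{sec:num}

We recover two of the values in \cite[Section 6]{EMS} by hand, starting from
\begin{align*}
 h(x)=-\frac1x-\frac12-\frac{x}{12}+\frac{x^3}{720}-\frac{x^5}{30240}+O(x^7).
\end{align*}

\begin{example}
For $t=1$ we have $g=e_2-e_1$ and $g^2=e_4-2e_3+e_2$, whence
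\begin{align*}
 \psi^{(1)}(y_{-1})=\tfrac12z^{-2}-\tfrac1{12}+O(z^2),\qquad
 \psi^{(1)}(y_{-2})=-\tfrac1{12}z^{-3}+\tfrac1{40}z+O(z^3).
\end{align*}
The series subtracted from $\psi^{(1)}(y_{-1}y_{-2})$ is $-\frac1{24}z^{-5}+\frac1{80}z^{-1}+O(z)$. It has no constant term, as predicted, and $\z_+^{(1)}(-1,-2)=-\frac12\z(-3)=-\frac1{240}$.
\end{example}

\begin{example}
In even weight the parameter can survive. Since $Z(g)$ has no constant term, $\pi(\psi^{(t)}(y_{-1}))=z^{-1}\pi(Z(g))$. Hence $\z_+^{(t)}(-1,-3)=W(g,g^3)$ for the bilinear form
\begin{align*}
 W(p,f):=[z^4]\bigl(Z(p,f)-\pi(Z(p))\,Z(f)\bigr).
\end{align*}
With $\nu:=\lambda+\mu$, formula \eqref{eq:product} yields
\begin{align*}
 W(e_\lambda,e_\mu)=\Bigl(\frac{\nu^5-\mu^5}{30240\,\lambda}-\frac{\lambda\nu^3+\lambda^3\nu}{8640}\Bigr)+\frac{\lambda^5}{30240\,\nu}.
\end{align*}
The bracket is a homogeneous polynomial of degree four in $\lambda$ and $\mu$. On passing to $(g,g^3)$, the monomial $\lambda^i\mu^{4-i}$ becomes $g^{(i)}(0)\,(g^3)^{(4-i)}(0)$, which is $6$ for $i=1$ and $0$ otherwise. Therefore
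\begin{align*}
 \z_+^{(t)}(-1,-3)&=\frac1{504}-\frac1{1440}
 +\frac1{30240}\sum_{i=0}^1\sum_{j=0}^3(-1)^{i+j}\binom3j\frac{(t+i)^5}{4t+i+j}\\
 &=\frac{13}{10080}-\frac{2t^2+2t+1}{40320\,(4t+1)(4t+3)}
 =\frac{166t^2+166t+31}{8064\,(4t+1)(4t+3)}.
\end{align*}
\end{example}

\subsection*{Conclusion}

The proof shows how little depends on the particular $q$-model. For parts a) and b) we used only that $g\in\cE$ and $g(x)=x+O(x^2)$. Any function with these two properties therefore defines, through \eqref{eq:psiZ}, renormalised MZVs which agree with the meromorphic continuation and obey the quasi-shuffle relations. The exponents $t$ and $t+1$ matter only for part c).

\end{document}
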